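\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\widehat{\mathcal V}}
\newcommand{\sat}{\operatorname{sat}^*}

\begin{document}
\title{\Large\textbf{A SHORT PROOF OF THE EXACT SATURATION NUMBER\\
FOR $\mathcal V$ WITH AN ISOLATED POINT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite poset $\mathcal P$, let $\sat(n,\mathcal P)$ be the least size of a maximal family of subsets of $[n]$ with no induced copy of $\mathcal P$. Ivan and Jaffe showed that this number is bounded or linear whenever $\mathcal P$ has at most 4 points. Their main theorem treats the last open case, the disjoint union $\V$ of a $\mathcal V$ and a single point, and states that $\frac n2+2\leq\sat(n,\V)\leq n+2$ for $n\geq2$.

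We give a short, self-contained proof of this theorem, based on a single chain in the saturated family. The same proof gives the exact value $\sat(n,\V)=n+2$, which Ivan and Jaffe predicted.
\end{abstract}

\section{Introduction}

Let $\mathcal P$ be a finite poset and let $\F$ be a family of subsets of $[n]=\{1,\dots,n\}$. A \textit{copy} of $\mathcal P$ in $\F$ is a subfamily that is isomorphic to $\mathcal P$ when ordered by inclusion, so copies are always induced. The family $\F$ is \textit{$\mathcal P$-saturated} if it is maximal among the families of subsets of $[n]$ with no copy of $\mathcal P$. The \textit{induced saturation number} $\sat(n,\mathcal P)$, introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}, is the least size of such a family.

Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} showed that an unbounded saturation number is at least $\log_2 n$, and conjectured that it is at least $n+1$. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} raised the general bound to $2\sqrt n$ for large $n$. Linear growth was established for a number of small posets, among them the butterfly \cite{butterfly, keszegh}, the poset $\mathcal N$ \cite{N} and the diamond \cite{diamond}. The conjecture nevertheless fails: Ivan and Jaffe \cite{false} recently exhibited a poset on 5 points with saturation number $\Theta(\sqrt n)$.

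For posets on at most 4 points, the saturation number is always bounded or linear. As explained in \cite[Section 1]{four}, earlier results cover all of these posets except for the poset $\V$ drawn below and its dual, which have the same saturation number.

\begin{center}
\begin{tikzpicture}
\draw (-0.8,1.2) -- (0,0) -- (0.8,1.2);
\fill (0,0) circle (2pt) node[below=2pt] {$Z$};
\fill (-0.8,1.2) circle (2pt) node[above=2pt] {$R$};
\fill (0.8,1.2) circle (2pt) node[above=2pt] {$S$};
\fill (2.4,1.2) circle (2pt) node[above=2pt] {$T$};
\end{tikzpicture}
\end{center}

Ivan and Jaffe \cite[Theorem 9]{four} settled this last case by proving that $\frac n2+2\leq\sat(n,\V)\leq n+2$ for all $n\geq2$, and they predicted that the upper bound is sharp \cite[Section 5]{four}. Their proof uses induction to reduce to families in which only $\emptyset$ and $[n]$ are comparable to every member. It then decomposes such a family into an antichain, at most two chains and a forest, using Dilworth's theorem and the saturation number of the 3-point antichain. Finally it combines three counting lemmas, each proved by a case analysis.

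In this paper we prove directly that
$$\sat(n,\V)=n+2\qquad\text{for all }n\geq2,$$
with no reduction, no decomposition and no outside results. We walk down from $[n]$ to $\emptyset$ inside a saturated family. At each set $C$ we ask whether $C$ is the union of the members strictly below it. If it is not, we step down to that union. If it is, we step down to a member all of whose strict supersets in the family contain $C$. In both cases, a step that loses $d\geq2$ elements yields $d$ members off the resulting chain, and no member is obtained twice.

Several ingredients come from \cite{four}. Counting sets $Z$ with $Z\setminus B=\{i\}$, as $B$ runs along a chain, is the method of \cite[Lemmas 7 and 8]{four}. Our Lemma~\ref{lemma:union} extends the argument of \cite[Lemma 2]{four}, which deals with minimal non-empty members, and the construction for the upper bound is also taken from that paper. The use of one-element differences is older; see \cite{martin, freschi}. What is new is the rule for choosing the chain, together with the observation that the two kinds of sets we count can be kept distinct.

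Section 2 restates saturation in terms of antichains of size 3. Section 3 analyses one step of the walk, and Section 4 contains the count.

\section{Preliminaries}

A \textit{triple} will mean three pairwise incomparable sets. A copy of $\V$ is the same thing as a triple together with a set contained in exactly two of its members. Indeed, if $\{R,S,T\}$ is a triple and $Z\subseteq R\cap S$, then automatically $Z\neq R,S$ and $T\not\subseteq Z$.

From now on, let $n\geq2$ and let $\F$ be a $\V$-saturated family of subsets of $[n]$. No point of $\V$ is comparable to all the others, so $\emptyset,[n]\in\F$. The absence of copies of $\V$ says the following.
\begin{itemize}
\item[(F)] A member of $\F$ that is contained in two sets of a triple in $\F$ is also contained in the third.
\end{itemize}
Every subset $X$ of $[n]$ outside $\F$ forms a copy of $\V$ with three members of $\F$. It is either the bottom of the $\mathcal V$ or part of the triple, so one of the following holds.
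\begin{itemize}
\item[(S1)] There is a triple $\{R,S,T\}\subseteq\F$ such that $X\subseteq R\cap S$ and $X$ is incomparable to $T$.
\item[(S2)] There are $R,T,Z\in\F$ such that $\{X,R,T\}$ is a triple and $Z$ is contained in exactly two of $X,R,T$.
\end{itemize}

\section{The two types of step}

Fix a non-empty set $C\in\F$, and let
$$C^-=\bigcup\{F\in\F:F\subsetneq C\}.$$
We begin with the case in which this union is smaller than $C$.

\begin{lemma}\label{lemma:union}
Suppose that $C^-\neq C$. Then $C^-\in\F$, and for every $i\in C\setminus C^-$ there is $Q\in\F$ with $C\setminus Q=\{i\}$.
\end{lemma}

\begin{proof}
We first show that every $X\notin\F$ with $C^-\subseteq X\subseteq C$ satisfies (S1). If not, take $R,T,Z$ as in (S2). A member of $\F$ comparable to $C$ either contains $C$ or lies in $C^-$, and so is comparable to $X$. Hence $\{C,R,T\}$ is a triple. As $Z$ lies in $R$ or $T$, we have $Z\neq C$, and so $Z\subseteq C$ if and only if $Z\subseteq X$. Thus $Z$ lies in exactly two of $C,R,T$, contradicting (F).

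If $C^-\notin\F$, apply (S1) to $X=C^-$. Every $F\in\F$ with $F\subsetneq C$ lies in $R\cap S$, and hence in $T$ by (F). This gives $X\subseteq T$, a contradiction. Therefore $C^-\in\F$.

Finally, let $i\in C\setminus C^-$ and $X=C\setminus\{i\}$. If $X\in\F$, take $Q=X$. Otherwise apply (S1) to $X$. Since $C\not\subseteq T$, (F) shows that one of $R,S$ does not contain $C$. It does contain $C\setminus\{i\}$, so we take it as $Q$.
\end{proof}

When $C^-=C$, the next lemma tells us where to step.

\begin{lemma}\label{lemma:step}
Suppose that $C^-=C$. Then there is $B\in\F$ with $B\subsetneq C$ such that every member of $\F$ that strictly contains $B$ also contains $C$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of maximal members of the non-empty family $\{F\in\F:C\not\subseteq F\}$. Any member of $\mathcal M$ contained in $C$ can serve as $B$. Suppose there is none, so that $\mathcal M\cup\{C\}$ is an antichain. Every $F\in\F$ with $F\subsetneq C$ lies in $C$ and in some member of $\mathcal M$, so by (F) it lies in every member of $\mathcal M$. But then the members of $\mathcal M$ contain $C^-=C$, a contradiction.
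\end{proof}

This step also produces one set for each element lost. The auxiliary set $R$ below is needed only to tell these sets apart from those of Lemma~\ref{lemma:union}.

\begin{lemma}\label{lemma:witness}
Let $B$ and $C$ be as in Lemma~\ref{lemma:step}, with $|C\setminus B|\geq2$, and let $i\in C\setminus B$. Then there is $Z\in\F$ with $Z\setminus B=\{i\}$ and $B\not\subseteq Z$. Moreover, there is $R\in\F$ with $Z\subsetneq R$ such that every member of $\F$ contained in $B\cap R$ is contained in $Z$.
\end{lemma}

\begin{proof}
Let $X=B\cup\{i\}$, so that $B\subsetneq X\subsetneq C$. By the choice of $B$, we have $X\notin\F$, and every member of $\F$ comparable to $B$ is comparable to $X$. If (S1) held, then $B$ would lie in $R\cap S$ and be incomparable to $T$, contradicting (F). So we may take $R,T,Z$ as in (S2), and then $\{B,R,T\}$ is a triple too.

The set $Z$ lies in exactly two of $X,R,T$, but by (F) it does not lie in exactly two of $B,R,T$. Hence $Z\subseteq X$ and $Z\not\subseteq B$, that is, $Z\setminus B=\{i\}$. After swapping $R$ and $T$ if necessary, $Z\subseteq R$ and $Z\not\subseteq T$. Also $Z\neq R$, because $R\not\subseteq X$. The five sets are ordered as follows.

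\begin{center}
\begin{tikzpicture}
\draw (-1.6,0) -- (-0.8,1.2) -- (0,0) -- (0.8,1.2);
\fill (-1.6,0) circle (2pt) node[below=2pt] {$B$};
\fill (0,0) circle (2pt) node[below=2pt] {$Z$};
\fill (-0.8,1.2) circle (2pt) node[above=2pt] {$X$};
\fill (0.8,1.2) circle (2pt) node[above=2pt] {$R$};
\fill (2.2,0.6) circle (2pt) node[right=2pt] {$T$};
\end{tikzpicture}
\end{center}

Neither $B$ nor $T$ lies in $R$, so neither lies in $Z$. Thus $\{B,Z,T\}$ is also a triple. Applying (F) first to $\{B,R,T\}$ and then to $\{B,Z,T\}$, we see that a member of $\F$ contained in $B\cap R$ is contained in $T$, and therefore in $Z$.
\end{proof}

\section{Proof of the main theorem}

We now repeat the step of Section 3 and count the sets obtained.

\begin{theorem}\label{theorem:main}
For every $n\geq2$ we have $\sat(n,\V)=n+2$.
\end{theorem}

\begin{proof}
For the lower bound, let $\F$ be $\V$-saturated. We build a chain $\mathcal C\subseteq\F$, starting at $[n]$ and stopping at $\emptyset$. From a non-empty set $C$ we move to $B=C^-$ if $C^-\neq C$ (a step of \textit{type 1}, allowed by Lemma~\ref{lemma:union}), and otherwise to a set $B$ given by Lemma~\ref{lemma:step} (a step of \textit{type 2}). The \textit{gaps} $C\setminus B$ of the steps partition $[n]$. Call a gap \textit{short} if it has one element and \textit{long} otherwise. By relabelling the ground set, we may assume that every member of $\mathcal C$ is an initial segment of $[n]$.

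To each element $i$ of a long gap $C\setminus B$ we assign a member of $\F$.
\begin{itemize}
\item If the step has type 1, let $Q_i$ be \textit{maximal} among the sets $Q\in\F$ with $C\setminus Q=\{i\}$. Such sets exist by Lemma~\ref{lemma:union}.
\item If the step has type 2, let $Z_i$ be a set $Z$ given by Lemma~\ref{lemma:witness}, so that $Z_i\setminus B=\{i\}$.
\end{itemize}
Each assigned set contains some but not all of the elements of its gap, and so is not in $\mathcal C$. Since $i=\min([n]\setminus Q_i)$, the sets $Q_i$ are distinct. Since $i=\max Z_i$, the sets $Z_i$ are distinct.

Suppose that $Q_i=Z_j$, where $i$ belongs to the gap $C'\setminus B'$ and $j$ to the gap $C\setminus B$. As $B\not\subseteq Z_j$, the least element missing from $Z_j$, which is $i$, belongs to $B$. The set $C'$ is the smallest member of $\mathcal C$ containing $i$, so $C'\subseteq B$. Let $R\supsetneq Z_j$ be as in Lemma~\ref{lemma:witness}. Then $C'\setminus R\subseteq\{i\}$, and the maximality of $Q_i$ forces $C'\subseteq R$. Thus $C'\subseteq B\cap R$, and Lemma~\ref{lemma:witness} gives $C'\subseteq Z_j=Q_i$, a contradiction.

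Hence all the assigned sets are distinct. If there are $s$ short gaps and $\ell$ long gaps, then $\mathcal C$ has $s+\ell+1$ members and there are $n-s$ assigned sets, so
$$|\F|\geq(s+\ell+1)+(n-s)=n+1+\ell.$$
We are done unless $\ell=0$ and $\F=\mathcal C$. But $\mathcal C$ is not saturated: as $n\geq2$, some subset of $[n]$ lies outside it, and adding one set to a chain creates no triple. Therefore $|\F|\geq n+2$.

For the upper bound we follow \cite{four} and take the $n+2$ sets $\emptyset$, $[n]$ and $[n]\setminus\{i\}$ for $i\in[n]$. Any triple in this family consists of sets of size $n-1$, and the only member contained in two such sets is $\emptyset$, so (F) holds. Any other subset $X$ of $[n]$ contains some element $k$ and misses two distinct elements $i,j$. It therefore lies in exactly two sets of the triple $[n]\setminus\{i\}$, $[n]\setminus\{j\}$, $[n]\setminus\{k\}$. So the family is $\V$-saturated.
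\end{proof}

\section{Concluding remarks}

For the bound $\frac n2+2$ of \cite{four}, one can omit both the second assertion of Lemma~\ref{lemma:witness} and the paragraph ruling out $Q_i=Z_j$. Indeed, one of the two types accounts for at least half of the $n-s$ elements in long gaps. This already gives
$$|\F|\geq s+\ell+1+\frac{n-s}{2}\geq\frac n2+2,$$
since either $\ell\geq1$ or $s=n\geq2$.

It is also instructive to compare the proof with the general bound in \cite{freschi}. Knowing only that every singleton is a difference of two members of a family gives a lower bound of order $\sqrt n$, and by \cite{false} this order cannot be improved for saturated families in general. For $\V$, one of the two members can always be taken from a fixed chain, and this is what makes the bound linear. It would be interesting to know which other posets force such a chain in their saturated families.

\end{document}
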